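\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\title{Accelerated universes of arbitrarily large inhomogeneity with a $k$-essence scalar field: the dust limit for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct accelerating solutions of Einstein's equations with purely kinetic $k$-essence whose inhomogeneity is arbitrarily large. Take any irrotational dust universe with $\Lambda>0$ whose expansion tensor approaches the de Sitter value at an exponential rate. No symmetry or smallness is assumed. We prove that $k$-essence with squared sound speed of order $\eps$ evolves the same initial data into a future geodesically complete spacetime, whose metric and curvature stay within $O(\eps)$ of those of the dust for all time. The order $\eps$ is optimal, and the result is stable under perturbations of the data. It covers Scherrer's Lagrangian and the generalized Chaplygin gas, and it applies to the expanding flat Lema\^itre--Tolman--Bondi (LTB) universes with arbitrary density contrast. The solutions obey an exact inhomogeneous scaling relation, and their deceleration and equation of state parameters tend uniformly to $-1$.
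\end{abstract}

\section{Introduction}

Inhomogeneous cosmological models \cite{Kra} allow one to test whether a mechanism for cosmic acceleration depends on the symmetry of the Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric. The best known of them have the LTB metric
\begin{equation}\label{ltb}
ds^2=-dt^2+\frac{Y'^2}{1-K(r)r^2}\,dr^2+Y^2d\Omega^2 ,\qquad Y=Y(t,r),\quad Y'=\partial_rY>0 .
\end{equation}
The mechanism considered here is purely kinetic $k$-essence \cite{ADM,Sch,Chi}. Its Lagrangian is a function $P(X)$ of $X=-\frac12\nabla^\alpha\phi\nabla_\alpha\phi$, and with $8\pi G=1$ the field equations are
\begin{equation}\label{field}
G_{\alpha\beta}=P_X\nabla_\alpha\phi\nabla_\beta\phi+Pg_{\alpha\beta},\qquad \nabla^\alpha(P_X\nabla_\alpha\phi)=0 .
\end{equation}

Mukherjee and Gangopadhyay \cite{MG} studied this system, written with $P=-V_0F(X)$, for $K=0$, $Y^{3/2}=R(r)T(t)$ and $\phi=\phi_1(r)+\phi_2(t)$. They obtained the scaling relation $XF_X^2=CT^{-4}$ and argued that the expansion accelerates with equation of state parameter $\omega=-1$. Their separable metric is, however, the flat FLRW metric in the radial coordinate $R^{2/3}$. Section 2 shows that dropping separability does not help. We therefore ask whether \eqref{field} has exact solutions that stay close to a given inhomogeneous universe, and accelerate with it, for all time.

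Two groups of earlier results bear on this question. In cosmology, $k$-essence with a small sound speed is used as a substitute for dust plus a cosmological constant \cite{Sch,BBS}. For the generalized Chaplygin gas, the model with exactly zero sound speed coincides with $\Lambda$CDM, also nonlinearly \cite{San,Ave1,Ave2}; see \cite{Fab} for the objection that prompted \cite{Ave1}. These arguments identify the limiting equations. They do not estimate solutions with nonzero sound speed.

In mathematical relativity, following Ringstr\"om \cite{Rin}, future stability of FLRW solutions with $\Lambda>0$ has been proved for linear equations of state \cite{RS,Spe,Oli}, for dust \cite{HS}, for Chaplygin gases \cite{LW}, and for a class of fluids containing the polytropes of index between $1$ and $3$ \cite{LiuWei}. Polytropes with $\Lambda=0$ and index above $3$ are treated in \cite{BFW}. These fluid theorems concern a fixed equation of state and data near a homogeneous solution. For dust itself, Friedrich \cite{Fri17} proved stability of a large class of inhomogeneous solutions. Passing from dust to a fluid with pressure is a singular perturbation. In wave coordinates the dust system loses a derivative, which has to be recovered by a separate argument \cite{HS}.

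Theorem \ref{main} below controls this singular limit, around backgrounds of any size, uniformly in time and at the optimal order. We know of no earlier result of this kind. The proof rests on a symmetric hyperbolic form of \eqref{field} that remains regular at zero sound speed and whose linearization at de Sitter space is strictly dissipative. The comoving Fermi frame is taken from Friedrich \cite{Fri98}. The use of the constraints to symmetrize the equations for the connection coefficients follows the vacuum work of Fournodavlos and Smulevici \cite{FS}; see also \cite{ERW}. Deriving decay from the lower order terms of a frame system goes back to Reula \cite{Reu}, and the square root of the density is a variable of Makino's type \cite{Ren}.

\section{Scaling relation in an arbitrary spacetime}

Suppose that $X>0$ and $P_X\neq0$, and put
\[
h=\sqrt{2X},\qquad u_\alpha=-h^{-1}\nabla_\alpha\phi,\qquad n=hP_X,\qquad \theta=\nabla_\alpha u^\alpha .
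\]
The stress tensor is that of an irrotational perfect fluid with velocity $u$, pressure $p=P$ and energy density $\rho=2XP_X-P$. Direct differentiation gives
\begin{equation}\label{thermo}
\rho+p=nh,\qquad d\rho=h\,dn,\qquad dp=n\,dh,\qquad c^2:=\frac{dp}{d\rho}=\frac{d\ln h}{d\ln n}.
\end{equation}
The second equation of \eqref{field} is the conservation law $u(n)=-\theta n$.

Label the flow lines by their initial points $x$, and let $t$ be proper time along them, so that $u=\partial_t$. A comoving cell grows in volume by the factor $\cV=\exp\int_0^t\theta\,dt'$, and $n\cV$ is independent of $t$. Since $n^2=2XP_X^2$,
\begin{equation}\label{scaling}
XP_X^2=\mathcal C(x)\,\cV(t,x)^{-2}.
\end{equation}
This form of charge conservation needs no symmetry. It reduces to the relation of \cite{Sch,Chi} when $\cV\propto a(t)^3$, and to that of \cite{MG} when $\cV\propto T(t)^2$. To use it in an inhomogeneous universe one has to find $\cV$. The next statement, a version of a familiar fact about barotropic fluids in geodesic motion, shows that the ansatz \eqref{ltb} cannot do this exactly.

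\begin{proposition}\label{rigid}
Let the metric \eqref{ltb}, with a regular centre, and a field $\phi(t,r)$ solve \eqref{field} with $X>0$ and $P_X\ne0$. Then the metric is FLRW.
\end{proposition}

\begin{proof}
For \eqref{ltb} one has $G_{tr}=0$, hence $P_X\dot\phi\,\phi'=0$. The gradient is timelike, so $\phi'=0$, and $X,\rho,p$ depend only on $t$. The function $M=Y(\dot Y^2+Kr^2)$ satisfies $M'=\rho Y^2Y'$ and $\dot M=-pY^2\dot Y$. The first equation and regularity at $r=0$ give $M=\rho Y^3/3$. The second then gives $3(\rho+p)\dot Y/Y=-\dot\rho$. As $\rho+p\neq0$, we get $Y=a(t)\tilde r(r)$. Finally $Kr^2/\tilde r^2=a^2\rho/3-\dot a^2$ is constant, since the two sides depend on different variables.
\end{proof}

The equation $G_{tr}=0$ also shows that a field $\phi_1(r)+\phi_2(t)$ with both derivatives nonzero requires $P_X=0$. The stress tensor is then a pure cosmological constant.

\section{Lagrangians with small sound speed}

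Fix $\Lambda=3H^2$ with $H>0$, and write $\rho=\Lambda+\mu^2$ with $\mu>0$. The constant $\Lambda$ is part of $P$, and $\mu^2$ plays the role of the dark matter density.

\begin{definition}\label{cold}
A family of smooth Lagrangians $P_\eps$ is \emph{cold} if there is an integer $j\ge0$ such that the following holds for each $\mu_*>0$ and all sufficiently small $\eps>0$. On some interval of positive $X$ one has $P_X>0$, the map $X\mapsto\mu$ is an increasing diffeomorphism onto $(0,\mu_*)$, $P\to-\Lambda$ as $\mu\to0$, and
\begin{equation}\label{cs}
c=\sqrt\eps\,\mu^j s_\eps(\mu).
\end{equation}
Here $s_\eps$ is smooth and positive on $[-\mu_*,\mu_*]$, and $s_\eps$, $1/s_\eps$ and each derivative of $s_\eps$ are bounded uniformly in $\eps$.
\end{definition}

There are three standard examples.

(a) Let $P=-\Lambda+\Phi(X)/\eps$, where $\Phi(X_0)=\Phi'(X_0)=0<\Phi''(X_0)$ at some $X_0>0$. Then $\eps\mu^2=2X\Phi'-\Phi$ has positive derivative at $X_0$, so $X$ is a smooth function of $\eps\mu^2$ near $0$. Hence $c^2=\Phi'/(\Phi'+2X\Phi'')=\eps\mu^2\,\Xi(\eps\mu^2)$ with $\Xi$ smooth and $\Xi(0)>0$, and $j=1$. Quadratic $\Phi$ is Scherrer's model \cite{Sch}. At low density it behaves like a polytrope of index $1$, which is outside the range of indices in \cite{LiuWei}.

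(b) The generalized Chaplygin gas \cite{BBS} has $P=-\Lambda\,[1-(2X)^{(1+\eps)/2\eps}]^{\eps/(1+\eps)}$. Here $p=-\Lambda(\Lambda/\rho)^\eps$ and $c^2=\eps(\Lambda/\rho)^{1+\eps}$, so $j=0$.

(c) The Lagrangian $P=-\Lambda+X^{(1+\eps)/2\eps}$ has $c^2=\eps$, so $j=0$.

We need two more functions of $\mu$. Define $w$ by $p=-\Lambda+w\mu^2$, and let $\kappa=d\ln c/d\ln n$. By \eqref{thermo},
\begin{equation}\label{wk}
w=2\int_0^1\lambda\,c(\lambda\mu)^2\,d\lambda,\qquad d\ln n=\frac{2\,d\mu}{(1+w)\mu},\qquad \kappa=\frac{1+w}{2}\Big(j+\frac{\mu s_\eps'}{s_\eps}\Big).
\end{equation}
Thus $c/\sqrt\eps$, $w/\eps$ and $\kappa$ are smooth through $\mu=0$, with all derivatives bounded uniformly in $\eps$. Moreover $w\ge0$ and $\kappa(0)=j/2\ge0$.

\section{The field equations and their solution}

\subsection{Statement of the result}

Let $\Sigma$ be $\mathbb R^3$ with the frame $Z_i=\partial_i$, or a closed oriented three-manifold with a fixed global frame $Z_i$, which always exists. Lower case indices refer to this frame. The norm $C^\ell$ is the supremum over $\Sigma$ of the $Z$-derivatives of order at most $\ell$, and $C_b^\infty$ means that all these norms are finite. Dust quantities carry a bar.

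\begin{definition}\label{regular}
Let $\bar g=-dt^2+\bar\gamma(t)$ and $\bar\mu>0$ be a smooth solution of $G(\bar g)+\Lambda\bar g=\bar\mu^2dt\otimes dt$ on $[0,\infty)\times\Sigma$. It is a \emph{regular dust solution} if $\bar\gamma$, $\bar\gamma^{-1}$ and $\bar\mu$ lie in $C^\infty_b$ at $t=0$, and if for some $\nu\in(0,H/2)$ the expansion tensor $\bar k^i{}_l=\frac12\bar\gamma^{im}\partial_t\bar\gamma_{ml}$ satisfies
\begin{equation}\label{decay}
\|\bar k^i{}_l-H\delta^i_l\|_{C^\ell}\le C_\ell\,e^{-2\nu t}\qquad\text{for every }\ell\text{ and all }t\geq 0 .
\end{equation}
\end{definition}

The constants $C_\ell$ may be arbitrarily large. Section 5 gives explicit examples.

By \emph{initial data} we mean a Riemannian metric $\gamma$, a symmetric tensor $k$ and a function $\mu>0$ on $\Sigma$, all in $C_b^\infty$, such that
\begin{equation}\label{constraints}
R(\gamma)+(\operatorname{tr}k)^2-|k|^2=2(\Lambda+\mu^2),\qquad \operatorname{div}k=d\operatorname{tr}k .
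\end{equation}
The scalar field is given the initial value $0$ and the normal derivative $\sqrt{2X(\mu)}$. With this choice \eqref{constraints} are the constraints of \eqref{field} for every $\eps$. They are also the constraints for comoving dust, so the dust data themselves are admissible.

\begin{theorem}\label{main}
Let $P_\eps$ be a cold family, let $(\bar g,\bar\mu)$ be a regular dust solution with the same $\Lambda$, and let $\ell\ge1$. If $j=0$, assume also that $\inf\bar\mu(0,\cdot)>0$. There are positive constants $\eps_0,\delta_0,C$ with the following property. Let $0<\eps\le\eps_0$, and let $(\gamma,k,\mu)$ be initial data with
\[
\delta:=\|\gamma-\bar\gamma(0)\|_{C^{\ell+4}}+\|k-\bar k(0)\|_{C^{\ell+4}}+\|\mu-\bar\mu(0)\|_{C^{\ell+4}}\le\delta_0 .
\]
Then their future development is a smooth solution $(g,\phi)$ of \eqref{field} on $[0,\infty)\times\Sigma$, with $u=\partial_t$, and the following hold.
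\begin{enumerate}
\item[(i)] All causal geodesics are future complete. Everywhere $X>0$, $P_X>0$ and $0<c\le C\sqrt\eps$.
\item[(ii)] One has $g_{tt}=-1$ and, for all $t\ge0$,
\[
e^{-Ht}\|g_{ti}\|_{C^\ell}+e^{-2Ht}\|g_{il}-\bar\gamma_{il}\|_{C^\ell}+\|\ln(\cV/\bar\cV)\|_{C^\ell}\le C(\eps+\delta).
\]
\item[(iii)] In the Fermi frames of Section 4.2, the expansion tensor $k$, the acceleration $a$ and the curvature satisfy, for all $t\geq0$,
\[
\|k-\bar k\|_{C^\ell}+\|\mu-\bar\mu\|_{C^\ell}+\|a\|_{C^\ell}+\|\mathrm{Riem}-\overline{\mathrm{Riem}}\|_{C^{\ell-1}}\le C(\eps+\delta)e^{-\nu t}.
\]
\end{enumerate}
The order $\eps$ is optimal: for $\delta=0$ one has $\sup\,(|\theta-\bar\theta|+|\mu-\bar\mu|)\ge\eps/C$.
\end{theorem}

Below, constants depend on the family $P_\eps$, on the dust solution and on $\ell$, but never on $\eps$, $\delta$ or $t$. We take $\mu_*=\sup\bar\mu+2$ in Definition \ref{cold}. Two standard results will be used.

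\begin{enumerate}
\item[(A)] A quasilinear symmetric hyperbolic system with smooth coefficients and $C_b^\infty$ data has a unique local $C_b^\infty$ solution. It continues as long as its $C^1$ norm is bounded and its values stay in a compact subset of the region of hyperbolicity. Uniqueness also holds locally near any hypersurface that is spacelike for the system \cite{Kato,Tay}.
\item[(B)] Suppose $X>0$, $P_X>0$ and $0<c\le1$. Smooth data for \eqref{field} on a spacelike hypersurface that satisfy the constraints have a smooth local development, locally unique up to isometry. This is the irrotational case of the local theory of the Einstein--Euler equations \cite{CB,RS}. We use it only at fixed $\eps$, and need no bound on the existence time.
\end{enumerate}

\subsection{Frame equations}

Consider first any smooth solution of \eqref{field} with $\mu>0$. Set $e_0=u$. Obtain an orthonormal frame $e_1,e_2,e_3$ on the initial slice from the $Z_i$ by the Gram--Schmidt process, and Fermi transport it along $u$. Capital indices refer to this frame and are summed when repeated. Then
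\begin{equation}\label{conn}
\nabla_{e_0}e_0=a_Ie_I,\quad \nabla_{e_0}e_I=a_Ie_0,\quad \nabla_{e_I}e_0=k_{IJ}e_J,\quad \nabla_{e_I}e_J=k_{IJ}e_0+\Gamma_{IJK}e_K .
\end{equation}
The $e_I$ are tangent to the level sets of $\phi$, so $k$ is symmetric. Write $k_{IJ}=\frac13\theta\delta_{IJ}+\sigma_{IJ}$ with $\sigma$ trace free. Let $D$, $R_{IJ}$ and $R$ be the connection, Ricci tensor and scalar curvature of those level sets. Angle brackets denote the symmetric trace-free part. The Raychaudhuri, Gauss and Codazzi equations give
\begin{align}
e_0\theta&=-\tfrac13\theta^2-|\sigma|^2+D_Aa_A+|a|^2-\tfrac12(\rho+3p),\label{ray}\\
e_0\sigma_{IJ}&=-\theta\sigma_{IJ}-R_{\langle IJ\rangle}+D_{\langle I}a_{J\rangle}+a_{\langle I}a_{J\rangle},\label{shear}\\
e_0\Gamma_{IJK}&=-k_{IL}\Gamma_{LJK}+D_Jk_{KI}-D_Kk_{JI}+k_{IK}a_J-k_{IJ}a_K,\label{gam}
\end{align}
together with the constraints
\[
\mathcal H:=R+\tfrac23\theta^2-|\sigma|^2-2\rho=0,\qquad \mathcal M_J:=D_A\sigma_{AJ}-\tfrac23e_J\theta=0 .
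\]
Equation \eqref{gam} results from evaluating both sides of the curvature symmetry $g(\mathrm{Riem}(e_0,e_I)e_J,e_K)=g(\mathrm{Riem}(e_J,e_K)e_0,e_I)$ with \eqref{conn}.

From \eqref{conn} we also have
\begin{equation}\label{comm}
[e_0,e_I]=a_Ie_0-k_{IJ}e_J .
\end{equation}
Applied to $\phi$, this gives $a_I=-e_I\ln h=-c^2e_I\ln n$. The variable that keeps the limit $\eps\to0$ regular is
\begin{equation}\label{b}
b_I=\frac{a_I}{c}=-\frac{2\sqrt\eps\,\mu^{j-1}s_\eps(\mu)}{1+w}\,e_I\mu .
\end{equation}
By the definition of $\kappa$ we have $e_Ic=-\kappa b_I$ and $e_0c=-\kappa\theta c$. Hence
\begin{equation}\label{da}
D_Ia_J+a_Ia_J=c\,D_Ib_J+(c^2-\kappa)b_Ib_J .
\end{equation}
Applying \eqref{comm} to $\ln h$ and using $e_0\ln h=-c^2\theta$ gives $e_0a_I=e_I(c^2\theta)+c^2\theta a_I-k_{IJ}a_J$. In terms of $b$ this is
\begin{equation}\label{beq}
e_0b_I=c\,e_I\theta+(c^2-\kappa)\theta b_I-k_{IJ}b_J .
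\end{equation}
Neither \eqref{da} nor \eqref{beq} contains a negative power of $c$.

Let $\eta_{IJK}$ be the alternating symbol, and decompose
\[
\Gamma_{IJK}=\eta_{JKL}S_{IL}+\tfrac12(\delta_{IK}v_J-\delta_{IJ}v_K),\qquad S_{IL}=S_{LI},\qquad v_J=\Gamma_{AJA}.
\]
Put $(\curl S)_{IJ}=\eta_{AL(I}\,e_AS_{J)L}$. A star denotes a bilinear expression with fixed numerical coefficients, whose values will not matter. From $R_{IJ}=e_A\Gamma_{(IJ)A}-e_{(I}v_{J)}+\Gamma*\Gamma$ we get
\[
R_{\langle IJ\rangle}=(\curl S)_{IJ}-\tfrac12e_{\langle I}v_{J\rangle}+\Gamma*\Gamma,\qquad R=-2e_Av_A+\Gamma*\Gamma .
\]
The contraction of \eqref{gam} over $I=K$ is
\[
e_0v_J=-\mathcal M_J-\tfrac13\theta v_J+\tfrac23\theta a_J+\sigma*\Gamma+\sigma*a .
\]
Now add $\frac32\mathcal M_J$ to the right side of this equation, $\frac14\mathcal H$ to that of \eqref{ray}, and $\frac34c\,\mathcal M_I$ to that of \eqref{beq}. In the comoving coordinates of Section 2, write
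\[
e_0=\partial_t,\qquad e_I=f_I\partial_t+E_I^iZ_i,\qquad \vartheta=\theta-3H .
\]
The evolution of $E$ and $f$ follows from \eqref{comm}. Altogether we obtain the \emph{reduced system}
\begin{equation}\label{reduced}
\begin{aligned}
\partial_t\vartheta&=-\tfrac12e_Av_A+c\,e_Ab_A-H\vartheta-\tfrac16\vartheta^2-\tfrac54|\sigma|^2-(1+\tfrac32w)\mu^2\\
&\qquad+(c^2-\kappa)|b|^2+\Gamma*\Gamma+c\,\Gamma*b,\\
\partial_t\sigma_{IJ}&=-(\curl S)_{IJ}+\tfrac12e_{\langle I}v_{J\rangle}+c\,e_{\langle I}b_{J\rangle}-\theta\sigma_{IJ}+(c^2-\kappa)b_{\langle I}b_{J\rangle}+\Gamma*\Gamma+c\,\Gamma*b,\\
\partial_tS_{IJ}&=(\curl\sigma)_{IJ}-\tfrac13\theta S_{IJ}+\sigma*\Gamma+c\,\sigma*b,\\
\partial_tv_J&=\tfrac12e_A\sigma_{AJ}-\tfrac13e_J\vartheta-\tfrac13\theta v_J+\tfrac23\theta c\,b_J+\sigma*\Gamma+c\,\sigma*b,\\
\partial_tb_J&=\tfrac34c\,e_A\sigma_{AJ}+\tfrac12c\,e_J\vartheta+(c^2-\kappa-\tfrac13)\theta b_J-\sigma_{JA}b_A+c\,\sigma*\Gamma,\\
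\partial_t\mu&=-\tfrac12(1+w)\theta\mu,\qquad \partial_tE_I^i=-k_{IJ}E^i_J,\qquad \partial_tf_I=c\,b_I-k_{IJ}f_J .
\end{aligned}
\end{equation}
We regard this as a closed system for $U=(\vartheta,\sigma,S,v,b,\mu,E,f)$. Its initial values are determined by $(\gamma,k,\mu)$, with $f=0$ and with $b$ given by \eqref{b}. The same derivation shows that the variables $\bar U$ of the dust solution satisfy \eqref{reduced} with $c=w=0$ and $b=f=0$.

Write \eqref{reduced} as $\partial_tU=\cA^A(\mu)\,e_AU+\mathcal F(U)$, and use the inner product
\[
\langle U,U\rangle=\tfrac23\vartheta^2+|\sigma|^2+|S|^2+|v|^2+\tfrac43|b|^2+\mu^2+|E|^2+|f|^2 .
\]
The system has two properties on which everything else depends.

\emph{Symmetry.} The derivative terms combine into
\[
\langle U,\cA^Ae_AU\rangle=e_A\big(-\eta_{ALI}\sigma_{IJ}S_{JL}+\tfrac12\sigma_{AJ}v_J-\tfrac13\vartheta v_A\big)+c\,e_A\big(\sigma_{AJ}b_J+\tfrac23\vartheta b_A\big).
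\]
This is an identity in $U$ and its first derivatives, so the matrices $\cA^A$ are symmetric.

\emph{Dissipation.} We have $\mathcal F(0)=0$. The matrix $L=D\mathcal F(0)$ acts on $\vartheta,\sigma,S,v,b,\mu,E,f$ with the diagonal entries
\[
-H,\quad-3H,\quad-H,\quad-H,\quad-(1+3\kappa-3c^2)H,\quad-\tfrac32(1+w)H,\quad-H,\quad-H,
\]
where $c,w,\kappa$ are evaluated at $\mu=0$. Its only other entries are $2Hc$, coupling $b$ to $v$, and $c$, coupling $b$ to $f$. Since $\kappa(0)\ge0$ and $c=O(\sqrt\eps)$, for small $\eps$ and every vector $W$ we have
\begin{equation}\label{diss}
\langle W,LW\rangle\le-(H-C\sqrt\eps)\langle W,W\rangle\le-\nu\langle W,W\rangle .
\end{equation}

The multiple $\frac14$ of $\mathcal H$ is chosen to secure both properties. A multiple $\lambda$ damps $\vartheta$ at the rate $(2-4\lambda)H$, while our symmetrization needs $\lambda>0$. The energy $|k|^2+\frac12|\Gamma|^2$ of \cite{FS} corresponds to $\lambda=\frac12$ and would leave $\vartheta$ undamped.

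Finally put $\cB=1-f_A\cA^A$, and fix $f_*\le\frac12$ so that $\frac12\le\cB\le\frac32$ whenever $|f|\le f_*$ and $|\mu|\le\mu_*$. In this region the system is symmetric hyperbolic and takes the form
\begin{equation}\label{sh}
\partial_tU=G^i(U)Z_iU+G(U),\qquad G^i=\cB^{-1}E_A^i\cA^A,\qquad G=\cB^{-1}\mathcal F .
\end{equation}
Here $\cB G^i$ is symmetric, $G^i(0)=0$, $G(0)=0$ and $DG(0)=L$. By Section 3, all derivatives of the coefficients are bounded on bounded sets, uniformly in $\eps$.

\subsection{An approximate solution}

The rescaled dust frame $\hat E=e^{Ht}\bar E$ solves $\partial_t\hat E_I^i=-(\bar k^i{}_l-H\delta^i_l)\hat E_I^l$. By \eqref{decay} and Gronwall's inequality, $\hat E$ and its inverse are bounded in every $C^\ell$. The Koszul formula then gives $\bar\Gamma=O(e^{-Ht})$, and the equation for $\bar\mu$ gives $\bar\mu=O(e^{-3Ht/2})$, again in every $C^\ell$. So $\bar U=O(e^{-2\nu t})$ in every $C^\ell$.

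The dust solution satisfies the $b$-equation only up to an error of order $\sqrt\eps$. To remove this error, let $\beta$ solve the linear ordinary differential equation
\[
\partial_t\beta_I=c(\bar\mu)\,\bar e_I\bar\theta+(c^2-\kappa)(\bar\mu)\,\bar\theta\beta_I-\bar k_{IJ}\beta_J,\qquad \beta(0)=b(0).
\]
Put $N=\ell+2$. By \eqref{b}, $\|b(0)\|_{C^{N+1}}\le C\sqrt\eps$. This is the one estimate that needs the lower bound on $\bar\mu$ when $j=0$.

In $C^{N+1}$ the source term is $O(\sqrt\eps\,e^{-Ht})$, and the coefficient matrix is $-(1+3\kappa(0)-3c(0)^2)H+O(e^{-2\nu t})$. For small $\eps$ the limiting damping rate exceeds $\nu+H/2$, which is larger than $2\nu$. Gronwall's inequality gives
\begin{equation}\label{beta}
\|\beta\|_{C^{N+1}}\le C\sqrt\eps\,e^{-2\nu t}.
\end{equation}

Let $U_*$ be $\bar U$ with $\beta$ in place of $b=0$, and define the residual
\[
\cR=\partial_tU_*-G^i(U_*)Z_iU_*-G(U_*).
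\]
The $f$-component of $U_*$ is zero, so $\cB(U_*)=1$ and $\cR$ can be read off from \eqref{reduced}. Its $b$-component vanishes by the choice of $\beta$, because the dust satisfies $\mathcal M_J=0$. In the other components, every term contains $w\bar\mu$, or two factors $\beta$, or $c$ times $\beta$ or a first derivative of $\beta$. Therefore
\begin{equation}\label{approx}
\|U_*\|_{C^{N+1}}\le Ce^{-2\nu t},\qquad \|\cR\|_{C^N}\le C\eps\,e^{-2\nu t},\qquad \|U(0)-U_*(0)\|_{C^N}\le C\delta .
\end{equation}

\subsection{Global solution of the reduced system}

On $\mathbb R^3$ let $\chi_y(x)=\exp(-\sqrt{1+|x-y|^2})$, and on closed $\Sigma$ let $\chi_y=1$. Define
\[
\|W\|_N^2=\sup_y\sum_{|\alpha|\le N}\int_\Sigma\chi_y\,|Z^\alpha W|^2 ,
\]
where $Z^\alpha$ runs over words in the $Z_i$. This norm is equivalent to the supremum of the $H^N$ norms on unit balls. Since $N\geq3$, it obeys the usual product, composition and commutator estimates. It controls the $C^\ell$ norm and is controlled by the $C^N$ norm.

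Let $U$ be the local solution of \eqref{sh} given by (A). Put $W=U-U_*$ and $\Theta(t)=e^{\nu t}\|W(t)\|_N$. Fix $\Theta_*\le1$ so small that $\Theta\le\Theta_*$ implies $|W|\le f_*/2$, and work on a time interval where $\Theta\le\Theta_*$. There
\begin{gather}
\partial_tW=G^i(U)Z_iW+LW+Q-\cR,\label{weq}\\
Q=[G^i(U)-G^i(U_*)]Z_iU_*+\int_0^1[DG(U_*+\lambda W)-DG(0)]\,d\lambda\;W .\notag
\end{gather}
Set $\zeta=\|U_*\|_{C^{N+1}}+\|W\|_N$. It is bounded by a fixed constant, and $\|U\|_N\le C\zeta$. Because $G^i(0)=0$, for $|\alpha|\le N$ we have
\begin{equation}\label{err}
\|Q\|_N+\big\|[Z^\alpha,G^i(U)Z_i]W\big\|_0\le C\zeta\,\|W\|_N .
\end{equation}

Consider the energies
\[
\mathcal E_y=\sum_{|\alpha|\le N}\int_\Sigma\chi_y\,\langle Z^\alpha W,\cB(U)Z^\alpha W\rangle ,
\]
whose supremum over $y$ is comparable to $\|W\|_N^2$. Differentiate in $t$ and use \eqref{weq}. The principal term is integrated by parts using the symmetry of $\cB G^i$. Since $|Z_i\chi_y|\le\chi_y$ and $G^i(0)=0$, it contributes at most $C\zeta\|W\|_N^2$. The term containing $\partial_t\cB$ obeys the same bound, by the equations for $f$ and $\mu$. By \eqref{diss} and $|\cB-1|\le C\zeta$, the term containing $L$ contributes at most $-2\nu\mathcal E_y+C\zeta\|W\|_N^2$. Together with \eqref{err} this yields
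\[
\frac{d\mathcal E_y}{dt}+2\nu\mathcal E_y\le C\zeta\|W\|_N^2+C\|\cR\|_N\|W\|_N .
\]
By \eqref{approx} and $\Theta\le1$ we have $\zeta\le Ce^{-\nu t}$. Multiply by $e^{2\nu t}$, integrate, and take the supremum over $y$:
\[
\Theta(t)^2\le C\delta^2+C\int_0^te^{-\nu t'}\big(\Theta(t')^2+\eps^2\big)\,dt' .
\]
The factor $e^{-\nu t'}$ is integrable, so Gronwall's inequality gives $\Theta\le C(\eps+\delta)$ with $C$ independent of $t$. The size of the dust solution enters only through this constant.

Choose $\eps_0$ and $\delta_0$ so that $\Theta(0)<\Theta_*$ and $C(\eps_0+\delta_0)<\Theta_*/2$. By continuity and (A), the solution exists for all $t\ge0$ and
\begin{equation}\label{global}
\|U-U_*\|_N\le C(\eps+\delta)e^{-\nu t}.
\end{equation}

\subsection{Return to Einstein's equations}

The equations for $\mu$ and $E$ show that $\mu$ stays positive and $E$ stays invertible. So $U$ defines a frame $e_0,e_I$, its dual coframe $\xi^0,\xi^I$, and a metric $g$ in which the frame is orthonormal. It also defines the one-form $\psi=\sqrt{2X(\mu)}\,\xi^0$. Call a point \emph{good} if the following hold there: the connection of $g$ is given by \eqref{conn} with $a=cb$; $d\psi=0$; and \eqref{field} holds with $\psi$ in place of $d\phi$. These are closed conditions. We claim that every point is good.

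Suppose not, and let $\mathcal Z$ be the closure of the set of points that are not good. Put $\tilde t=t+\lambda\sqrt{1+|x|^2}$ on $\mathbb R^3$, and $\tilde t=t$ on closed $\Sigma$. Since $E$ is bounded and $|f|\le f_*$, for small $\lambda>0$ the level sets of $\tilde t$ are spacelike both for $g$ and for \eqref{sh}. The function $\tilde t$ is proper, so it attains its minimum on $\mathcal Z$ at some point $z$.

Assume first that $t(z)>0$. All points with $\tilde t\le\tilde t(z)$ are good. Near $z$ they therefore carry a solution of \eqref{field} that is smooth up to the level set of $\tilde t$ through $z$. By (B), this solution extends smoothly across the level set near $z$. In the extension, continue the comoving coordinates along $u$, and continue the frame by Fermi transport. By Section 4.2 the resulting variables $U'$ solve \eqref{sh}, and they agree with $U$ where $\tilde t\le\tilde t(z)$. Local uniqueness in (A) gives $U'=U$ near $z$. A whole neighbourhood of $z$ is then good, which contradicts $z\in\mathcal Z$.

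If $t(z)=0$, apply (B) to the initial data near $z$. The variables $U'$ of that development have the same initial values as $U$, and the same contradiction follows. This proves the claim.

The form $\psi$ is closed and its restriction to $t=0$ vanishes. Hence $\psi=d\phi$ with $\phi=\int_0^t\sqrt{2X}\,dt'$, and $(g,\phi)$ solves \eqref{field} with the prescribed data.

\subsection{End of the proof of Theorem \ref{main}}

The bounds on $k$, $\mu$ and $a=cb$ in (iii) follow from \eqref{beta} and \eqref{global}. By \eqref{weq}, $\partial_tW$ is $O((\eps+\delta)e^{-\nu t})$ in $C^{\ell-1}$. The equation for $\beta$ gives $\partial_t\beta=O(\sqrt\eps\,e^{-2\nu t})$. The frame components of the curvature are polynomials in $k,\Gamma,a$ and their first derivatives along $e_0,e_I$, so the last bound in (iii) follows.

For (ii), note that $e^{Ht}E$ solves a linear equation with coefficient matrix $H\delta_{IJ}-k_{IJ}$. This matrix is integrable in time with values in $C^\ell$, and its difference from the dust matrix has time integral at most $C(\eps+\delta)$. Hence $e^{Ht}E$ and its inverse stay within $C(\eps+\delta)$ of their dust values in $C^\ell$. Since $\xi^0=dt-f_I\xi^I$,
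\[
g_{ti}=f_I(E^{-1})^I_i,\qquad g_{il}=(\delta_{IJ}-f_If_J)(E^{-1})^I_i(E^{-1})^J_l .
\]
Also $\|f\|_{C^\ell}\le C(\eps+\delta)$ by \eqref{global}, and $\ln(\cV/\bar\cV)=\int_0^t(\theta-\bar\theta)\,dt'$. This proves (ii).

For (i), take a future directed causal vector $\pi_0e_0+\pi_Ie_I$, so that $\sum\pi_I^2\le\pi_0^2$. Its $t$-component $\pi_0+f_I\pi_I$ lies between $\pi_0/2$ and $3\pi_0/2$. Its $Z$-components are at most $C\pi_0$. So causal curves have bounded coordinate speed, $t\to\infty$ along every future inextendible one, and the slices of constant $t$ are Cauchy surfaces. Along a geodesic with affine parameter $\lambda$, \eqref{conn} gives
\[
\frac{d\pi_0}{d\lambda}=-\pi_0a_I\pi_I-k_{IJ}\pi_I\pi_J\le\big(|a|+|k-H\delta|\big)\pi_0^2 .
\]
Thus $d\ln\pi_0/dt\le Ce^{-\nu t}$, so $\pi_0$ is bounded. Then $dt/d\lambda$ is bounded, and $\lambda\to\infty$. The remaining statements in (i) follow from $0<\mu<\mu_*$ and Definition \ref{cold}.

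It remains to prove optimality. Fix a flow line and a unit time interval $[t_1,t_2]$ on which $\bar\theta\ge H$. On this interval $\bar\mu$ has a positive lower bound. For small $\eps$ the same is true of $\mu$ and $\theta$, and \eqref{cs} and \eqref{wk} give $w\ge\eps/C$. The equations for $\mu$ and $\bar\mu$ imply
\[
\Big[\ln\frac{\mu^2}{\bar\mu^2}\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}(\theta-\bar\theta)\,dt=-\int_{t_1}^{t_2}w\theta\,dt\le-\frac{\eps}{C}.
\]
The left side is at most $C\sup(|\theta-\bar\theta|+|\mu-\bar\mu|)$ in absolute value. This completes the proof. \qed

\medskip
On a finite time interval the argument needs no decay of the dust solution. Suppose that a dust solution is in $C_b^\infty$ before a time $T$ and that its density becomes unbounded as $t\to T$, as at a shell crossing. Apply the argument on $[0,T']$ for each $T'<T$. It shows that the supremum of the $k$-essence density tends to infinity as $\eps\to0$. So no uniform bound is possible for such data.

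\section{LTB metric}

We now show that Theorem \ref{main} applies to LTB universes of arbitrary density contrast. Write $Y=ry(t,r)$ with $y(0,r)=1$, and regard $r=|x|$ as the radius in $\mathbb R^3$. The expanding dust solutions of the form \eqref{ltb} are given by \cite{Kra}
\begin{equation}\label{ltbeq}
\dot y=\big(H^2y^2+m/y-K\big)^{1/2},\qquad \bar\mu^2=\frac{(r^3m)'}{Y^2Y'},
\end{equation}
with free functions $m(r)$ and $K(r)$. The initial density is $\mu_0^2=3m+rm'$.

\begin{proposition}\label{ltbreg}
Suppose that $\mu_0>0$ and that $\mu_0$, $m$, $K$, $x^i\partial_lm$, $x^i\partial_lK$ and $Kx^ix^l$ lie in $C_b^\infty(\mathbb R^3)$. Suppose also that each of
\[
1-Kr^2,\qquad H^2+my^{-3}-Ky^{-2}\quad(y\ge1),\qquad Y'/y\quad(t\ge0)
\]
has a positive lower bound. Then \eqref{ltbeq} is a regular dust solution, for any $\nu<H/2$.
\end{proposition}

The last two lower bounds are uniform versions of the conditions that every shell expands forever and that shells never cross.

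\begin{proof}
The initial metric is $\delta_{il}+Kx^ix^l/(1-Kr^2)$, with inverse $\delta_{il}-Kx^ix^l$. Both lie in $C^\infty_b$. The function $z=\ln y$ solves
\[
\dot z=H+\Psi(z,m,K),\qquad \Psi=\big(H^2+me^{-3z}-Ke^{-2z}\big)^{1/2}-H .
\]
For $z\ge0$, $\Psi$ and each of its partial derivatives are $O(e^{-2z})$, uniformly over the range of $(m,K)$. Since $z$ grows at least linearly, $\Psi$ is integrable in $t$, and $z=Ht+O(1)$.

Each derivative of $z$ with respect to the parameters $m,K$ solves a linear equation with coefficient $O(e^{-2Ht})$. By induction on the order, its source is also $O(e^{-2Ht})$. So all these derivatives are bounded, and $\dot z-H$ is $O(e^{-2Ht})$ together with its parameter derivatives. In Cartesian components,
\[
\bar k^i{}_l=\dot z\,\delta^i_l+\frac{x^i\partial_l\dot z}{1+x^q\partial_qz},
\]
and the denominator equals $Y'/y$. The chain rule and the hypotheses now give $\bar k^i{}_l-H\delta^i_l=O(e^{-2Ht})$ in every $C^\ell$.
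\end{proof}

In the flat case $K=0$, which is the class of metrics considered in \cite{MG}, the hypotheses hold automatically. Let $\mu_0\in C_b^\infty$ be any positive radial function. Then $m(x)=\int_0^1\mu_0(\lambda x)^2\lambda^2d\lambda$ is positive and lies in $C_b^\infty$. The tensor $x^i\partial_lm$ is smooth and equals $(\mu_0^2-3m)x^ix^l/r^2$, so it lies in $C_b^\infty$ too. Put
\[
\tau=\tfrac32Ht,\qquad A_1=(1+m/H^2)^{1/2},\qquad A_2=A_1+\tfrac23rA_1'=\frac{1+\mu_0^2/\Lambda}{A_1}.
\]
Integrating \eqref{ltbeq} gives
\[
y^{3/2}=\cosh\tau+A_1\sinh\tau,\qquad \frac{Y'}{y}=\frac{\cosh\tau+A_2\sinh\tau}{\cosh\tau+A_1\sinh\tau}\ge\frac1{\sup A_1^2}>0 .
\]
Proposition \ref{ltbreg} applies, and the volume factor of the dust is $\bar\cV=Y^2Y'/r^2$. Combining Theorem \ref{main} with \eqref{scaling} gives the following.

\begin{corollary}\label{flat}
Let $P_\eps$ be a cold family, and let $\mu_0\in C_b^\infty(\mathbb R^3)$ be any positive radial function, with $\inf\mu_0>0$ if $j=0$. For all small $\eps$, the data
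\[
\gamma_{il}=\delta_{il},\qquad k_{il}=H\big(A_1\delta_{il}+x^i\partial_lA_1\big),\qquad \rho=\Lambda+\mu_0^2
\]
have a future geodesically complete $k$-essence development. It stays within $O(\eps)$ of the flat LTB metric in the sense of Theorem \ref{main}. Uniformly in $t\ge0$ and $r\ge0$,
\begin{equation}\label{ltbscaling}
XP_X^2=\frac{\mathcal C(r)\,\big(1+O(\eps)\big)}{\big(\cosh\tau+A_1(r)\sinh\tau\big)^2\big(\cosh\tau+A_2(r)\sinh\tau\big)^2}.
\end{equation}
\end{corollary}

Unlike $CT(t)^{-4}$, the right side of \eqref{ltbscaling} has a time dependence that differs from shell to shell.

Spherical symmetry can also be broken. Add to $k$ a small compactly supported transverse trace-free tensor, for example the linearized Cotton tensor of a compactly supported symmetric tensor, and define $\mu$ by \eqref{constraints}. Theorem \ref{main} applies to these data with $\delta>0$.

\section{Deceleration parameter $q$}

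The local scale factor along a flow line is $\cV^{1/3}$. Where $\theta\neq0$, its deceleration parameter is
\[
q=-1-\frac{3\,\partial_t\theta}{\theta^2}.
\]
For the solutions of Theorem \ref{main}, \eqref{approx} and \eqref{global} give $\|U\|_{C^1}\le Ce^{-\nu t}$. By \eqref{sh}, both $\theta-3H$ and $\partial_t\theta$ are then $O(e^{-\nu t})$. So there is a time $t_0$, independent of $\eps$, of $\delta$ and of the flow line, such that
\begin{equation}\label{q}
\theta\geq H,\qquad q<0,\qquad |q+1|\le Ce^{-\nu t}\qquad(t\ge t_0).
\end{equation}
Every comoving observer therefore sees accelerated expansion after $t_0$. The value $U=0$ gives the connection coefficients of de Sitter space in flat slicing. Hence the curvature also converges uniformly to that of de Sitter space.

The estimate for $\partial_tW$ in Section 4.6 shows that $q-\bar q=O(\eps+\delta)$ wherever $|\bar\theta|$ is bounded away from zero. The transition from deceleration to acceleration thus follows that of the dust model. The limit is $-1$ rather than the value $-1.37$ reported in \cite{MG}. Indeed, a flat FLRW metric has $q=(1+3\omega)/2$, so $\omega=-1$ forces $q=-1$.

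\section{Equation of state parameter $\omega$}

By Section 3,
\[
\omega=\frac p\rho=-1+\frac{(1+w)\mu^2}{\Lambda+\mu^2}.
\]
Since $w\ge0$, we have $\partial_t\ln\mu^2=-(1+w)\theta\le-3H+C|\vartheta|$. As $\vartheta$ is integrable in time, it follows that
\begin{equation}\label{omega}
0<\omega+1\le Ce^{-3Ht}
\end{equation}
at every point. The pressure is $-\Lambda+O(\eps)$, so it is negative at all times, and $\omega$ tends to $-1$ from above.

The acceleration does not erase the density contrast. For $j\ge1$ one has $w\le C\eps\mu^2$, so $\int_0^\infty|w\theta|\,dt\le C\eps$. For $\delta=0$, the identity $\mu^2\cV=\mu(0)^2\exp(-\int_0^tw\theta\,dt')$ and Theorem \ref{main}(ii) give $\mu^2/\bar\mu^2=1+O(\eps)$ for all time. Moreover $e^{3Ht}\mu^2$ converges. In the setting of Corollary \ref{flat},
\[
\lim_{t\to\infty}e^{3Ht}\mu^2=\frac{4\mu_0^2}{(1+A_1)(1+A_2)}\,\big(1+O(\eps)\big).
\]
This limit is in general far from constant in $r$.

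\section{Conclusion}

Purely kinetic $k$-essence with a timelike gradient and $P_X\ne0$ cannot source an inhomogeneous LTB metric with a regular centre exactly. When its sound speed is small, however, it has exact global solutions that follow any regular dust universe for all time, with an error of the optimal order $c^2$. These universes may be arbitrarily inhomogeneous and need have no symmetry. They include the expanding flat LTB models with any smooth bounded positive density profile, in the sense of Corollary \ref{flat}. The solutions obey the scaling relation \eqref{scaling}, and they accelerate with $q\to-1$ and $\omega\to-1$.

The admissible range of $\eps$ depends on the dust solution. The theorem does not describe the evolution beyond shell crossing or in regions that collapse, and it does not cover Lagrangians with a non-constant potential.

\end{document}
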